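\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent\underline{Proof}:}{\hfill$\blacksquare$\par\medskip}
\def\A{\mathbb{A}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\bs{\backslash}
\def\As{\mathrm{As}}
\def\JL{\mathrm{JL}}
\def\Irr{\mathrm{Irr}}
\def\Temp{\mathrm{Temp}}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\title{Galois periods on inner forms of $GL_n$:\\ an exact formula and the comparison of relative characters}
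\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a central simple algebra over a number field $F$ and $E/F$ a quadratic extension. We give an exact Euler product formula for the square of the $A^\times$-period of a cusp form on $(A\otimes_FE)^\times$ with cuspidal Jacquet-Langlands transfer, and show that it is the formula predicted by Sakellaridis and Venkatesh. We deduce that the local Jacquet-Langlands correspondence preserves the relative characters of these symmetric spaces up to the Kottwitz sign.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a central simple algebra of degree $n$ over a number field $F$, and let $E$ be a quadratic extension of $F$, with idele class character $\eta$. Put $H=A^\times$ and $G=(A\otimes_FE)^\times$, regarded as algebraic groups over $F$. Consider a cuspidal automorphic representation $\pi$ of $G(\A)$ whose central character is trivial on $\R_{>0}$. The {\it Galois period} and the Petersson norm of $\phi\in\pi$ are
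$$\cP(\phi)=\int_{H(F)\bs H(\A)^1}\phi(h)dh,\qquad \langle\phi,\phi\rangle=\int_{G(F)\bs G(\A)^1}|\phi(g)|^2dg.$$
We use Tamagawa measures, so both quotients have volume $1$. We assume that the Jacquet-Langlands transfer $\Pi=\JL(\pi)$ to $GL_n(\A_E)$ is cuspidal, and we set
$$\cL(s,\Pi)=\frac{L(s,\Pi,\As)}{L(s,\Pi,\As\otimes\eta)}\prod_{i=0}^{n-1}\frac{L(s+i,\eta)}{\zeta_F(s+i)},$$
where $\As$ is the Asai representation. A superscript $S$ will indicate that the Euler factors in a finite set $S$ of places are omitted.

\medskip

Sakellaridis and Venkatesh [SV, \S 17] predict that $|\cP|^2$ is an Euler product whose factors are dictated by local harmonic analysis. For a place $v$, write $G_v=G(F_v)$ and $H_v=H(F_v)$. Let $\Temp^+(G_v)$ be the set of irreducible tempered representations of $G_v$ with conjugate-orthogonal Langlands parameter. Such parameters come from the unitary group $U(n)$, whose Plancherel density defines a measure $\mu$ on $\Temp^+(G_v)$ (see \S\ref{asai}). By {\it Plancherel periods} we mean a continuous family of $H_v\times H_v$-invariant positive semi-definite hermitian forms $\alpha^{Pl}_\sigma$ on the representations $\sigma\in\Temp^+(G_v)$ such that
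\begin{equation}\label{planch}
\int_{H_v\bs G_v}\Big|\int_{H_v}f(hg)dh\Big|^2dg=\int_{\Temp^+(G_v)}\sum_{u}\alpha^{Pl}_\sigma(\sigma(f)u,\sigma(f)u)\,d\mu(\sigma)
\end{equation}
for all $f\in C_c^\infty(G_v)$, where $u$ runs over an orthonormal basis of $\sigma$. There is at most one such family. The conjectures of [SV] are written for split groups. Transposed to Galois pairs as in [Beu3, \S 1.1], they give the following statement.

\begin{conj}[Sakellaridis-Venkatesh]\label{SVconj}
Plancherel periods exist at every place. Suppose that $\pi$ is everywhere tempered and that $L(s,\Pi,\As)$ has a pole at $s=1$. Then there is a rational number $q$ such that, for every nonzero $\phi=\otimes_v\phi_v\in\pi$ and every sufficiently large $S$,
$$\frac{|\cP(\phi)|^2}{\langle\phi,\phi\rangle}=q\,\cL^S(1,\Pi)\prod_{v\in S}\frac{\alpha^{Pl}_{\pi_v}(\phi_v,\phi_v)}{\langle\phi_v,\phi_v\rangle}.$$
\end{conj}

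This is known for $A=M_n(F)$. The period is then a residue of Flicker's Rankin-Selberg integral [Fl1], so it factors in terms of Whittaker functions (see [Zh, \S 3.2]). Beuzart-Plessis [Beu3] identified the local factors with Plancherel periods. Both arguments use the mirabolic subgroup of $H$ and Whittaker models, and neither applies when $A$ is not split.

For general $A$, earlier work concerns the non-vanishing of $\cP$. Jacquet and Lai [JLa] studied it for $n=2$, and Flicker and Hakim [FH] for all $n$ under local restrictions, by relative trace formulae. Matringe, Offen and Yang [MOY] recently removed these restrictions. They prove that $\cP\neq0$ on $\pi$ if and only if $L(s,\Pi,\As)$ has a pole at $s=1$ and each $\pi_v$ satisfies a compatibility condition, which can be stronger than local distinction. Their proof computes the order of the pole of an intertwining period. As far as we know, the value of $|\cP(\phi)|^2$ has not been determined for any non-split algebra of degree $n>2$. In this paper we determine it for every $A$, with no local assumption.

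\medskip

Our local factors are defined by a Godement-Jacquet integral over the {\it small} group $H_v$ of a matrix coefficient of the {\it large} group $G_v$. For a representation $\sigma$ of $G_v$, vectors $u\in\sigma$, $u'\in\sigma^\vee$ and $\Phi\in C_c^\infty(A_v)$, put
\begin{equation}\label{zeta}
Z(s,\Phi,u,u')=\int_{H_v}\Phi(h)\langle\sigma(h)u,u'\rangle|\nu(h)|_{F_v}^sdh,
\end{equation}
where $\nu$ is the reduced norm. Let $\Irr^+(G_v)\supset\Temp^+(G_v)$ be the set of irreducible representations with conjugate-orthogonal parameter and with exponents in $]-\frac12,\frac12[$.

\begin{theo}\label{theoA}
Let $v$ be any place and $\sigma\in\Irr^+(G_v)$.
\begin{enumerate}[(i)]
\item The integral \eqref{zeta} converges for $\re s$ large and continues meromorphically. There is an $H_v\times H_v$-invariant bilinear form $\alpha_\sigma$ on $\sigma\times\sigma^\vee$ such that, for all $\Phi$,
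$$\lim_{s\to0}\gamma(s,\sigma,\As,\psi_v)Z(s,\Phi,u,u')=\Phi(0)\,\alpha_\sigma(u,u').$$
\item Plancherel periods exist, and they are given by $\alpha_\sigma^{Pl}(u,u)=|\alpha_\sigma(u,u)|$.
\end{enumerate}
\end{theo}

Here and below, for unitary $\sigma$ we write $\alpha_\sigma(u,u)$ for $\alpha_\sigma(u,\langle\cdot,u\rangle)$. The main theorem does not require temperedness.

\begin{theo}\label{theoB}
Let $\pi$ be as above, with $\Pi=\JL(\pi)$ cuspidal. If $L(s,\Pi,\As)$ has no pole at $s=1$, then $\cP$ vanishes on $\pi$. If it has a pole, then $\pi_v\in\Irr^+(G_v)$ for all $v$, and
$$\frac{|\cP(\phi)|^2}{\langle\phi,\phi\rangle}=\cL^S(1,\Pi)\prod_{v\in S}\frac{\alpha_{\pi_v}(\phi_v,\phi_v)}{\langle\phi_v,\phi_v\rangle}$$
for every nonzero $\phi=\otimes_v\phi_v\in\pi$ and every sufficiently large $S$. In particular Conjecture \ref{SVconj} is true, with $q=1$.
\end{theo}

The vanishing assertion is already in [MOY]. The formula itself interprets the local obstructions of [FH] and [MOY] as zeros of Plancherel periods (see Remark \ref{obstruction}).

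As an application we compare local relative characters. For $\sigma\in\Irr^+(G_v)$ and $f\in C_c^\infty(G_v)$, view $\sigma(f)$ as an element of $\sigma\widehat\otimes\sigma^\vee$ and set $J_\sigma(f)=\alpha_\sigma(\sigma(f))$. Let $G'_v=GL_n(E_v)$ be the group attached to the split algebra. If $A_v=M_m(D)$ with $D$ a division algebra, let $e(A_v)=(-1)^{n-m}$ be the Kottwitz sign.

\begin{theo}\label{theoC}
Let $v$ be any place. Suppose that $f\in C_c^\infty(G_v)$ and $f'\in C_c^\infty(G'_v)$ have matching relative orbital integrals (\S\ref{orbital}), and let $\sigma'\in\Irr^+(G'_v)$. If $\sigma'=\JL(\sigma)$ with $\sigma\in\Irr^+(G_v)$, then
$$J_{\sigma'}(f')=e(A_v)J_\sigma(f).$$
If there is no such $\sigma$, then $J_{\sigma'}(f')=0$.
\end{theo}

Relations of this kind were studied by Hakim [Hak] for $n=2$. For $E_v/F_v=\C/\R$, Harinck [Har1], [Har2] obtained a correspondence of spherical distributions and a Plancherel formula, in a different form and by different methods. For $p$-adic discrete series, [Beu2] shows that the Jacquet-Langlands correspondence preserves distinction; we use this result.

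\medskip

The proof of Theorem \ref{theoB} rests on the Maass-Selberg relation for $GL_2(A)\subset GL_2(A\otimes_FE)$, as do [JLR, Example 6] and [MOY]. What is new is the identification of the leading term of the local open intertwining period. We show that it is computed by \eqref{zeta}, and that after multiplication by the Asai $\gamma$-factor it is holomorphic in all the parameters of the representation at once. We can then integrate it against the Plancherel measure of $G_v$ and apply a spectral limit formula of [Beu3]. Two further techniques come from [Beu1]. One is to localize such an integrated identity by spectral multipliers. The other, which goes back to [ILM, Appendix A], is to globalize a dense set of tempered representations and conclude by analyticity.

Section \ref{prelim} fixes measures and states the results that we quote. Theorems \ref{theoA}, \ref{theoB} and \ref{theoC} are proved in sections \ref{local}, \ref{global} and \ref{comparison} respectively. The holomorphy statement is proved in the appendix.

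\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}

From now on $F$ is a number field or a local field of characteristic zero. In the local case $E$ may be a field or $F\times F$, and we identify groups with their sets of $F$-points. We write $x\mapsto x^\theta$ for the nontrivial automorphism of $E/F$ and for its extension to $B=A\otimes_FE$. We fix $\tau\in E^\times$ with $\tau^\theta=-\tau$, and put $|x|_E=|xx^\theta|_F$. The groups $H'\subset G'$ are those attached to $M_n(F)$. We fix a nontrivial character $\psi$ of $F$, or of $\A/F$.

Representations of real groups are smooth Fr\'echet of moderate growth, and linear forms on them are continuous. The symbol $\times$ denotes normalized parabolic induction, and holomorphy of families on induced representations refers to the compact picture. The central character of $\pi$ is $\omega_\pi$. If $\pi$ is a representation of the unit group of an algebra with center $Z$, then $\pi[s]=\pi\otimes|\nu|_Z^s$. For a representation $\pi$ of $G$ we put $\pi^*(g)=\pi^\vee(g^\theta)$, so that $\pi[s]^*=\pi^*[-s]$.

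\subsection{Measures}\label{measures}

Let $R$ be a semisimple algebra over a local field $F$. We give $R$ the measure $dx$ which is self-dual for $\psi$ composed with the reduced trace down to $F$. We give $R^\times$ the measure $|N_{R/F}(x)|_F^{-1}dx$.

Let now $R$ be a simple algebra over a number field $F$, of degree $r$ over its center $Z$, and let $S$ be large. Put
$$\Delta_R^S=\Res_{s=1}\zeta_Z^S(s)\prod_{i=2}^r\zeta_Z^S(i).$$
The Tamagawa measure on $R^\times(\A)$ is $(\Delta^S_R)^{-1}$ times the product of the above measures at $v\in S$ and of the measures giving volume $1$ to maximal compact subgroups at $v\notin S$. Let $R^\times(\A)^1$ be the kernel of $|\nu|_Z:R^\times(\A)\to\R_{>0}$, where $\R_{>0}$ carries $dt/t$. Then $R^\times(F)\bs R^\times(\A)^1$ has volume $1$ by [We, Chapter 3].

\subsection{The Jacquet-Langlands correspondence}\label{JL}

Let $F$ be local. For an inner form of a general linear group, $\Irr_{<1/2}$ denotes the set of representations
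\begin{equation}\label{family}
\pi_\lambda=\delta_1[\lambda_1]\times\dots\times\delta_k[\lambda_k],\qquad |\re\lambda_i|<\tfrac12,
\end{equation}
where the $\delta_i$ are unitary discrete series. For $G=H\times H$ we take tensor products of two such representations. ``Holomorphic on $\Irr_{<1/2}$'' means holomorphic in $\lambda$ on each of the tubes \eqref{family}. We put $\JL(\pi_\lambda)=\JL(\delta_1)[\lambda_1]\times\dots\times\JL(\delta_k)[\lambda_k]$. Parameters and local factors of $\pi_\lambda$ are by definition those of $\JL(\pi_\lambda)$. We use the following facts.

\begin{enumerate}[({J}1)]
\item A product $\delta_1[\lambda_1]\times\dots\times\delta_k[\lambda_k]$ is irreducible as soon as $|\re(\lambda_i-\lambda_j)|<1$ for all $i,j$ ([Ta1], [BR]).
\item The map $\JL$ is injective on $\Irr_{<1/2}$, and it preserves characters on matching regular elements up to the Kottwitz sign. It identifies the tempered dual with a union of components of the tempered dual of the split form, and it preserves Plancherel measures ([DKV], [BR], [AP], [HII]).
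\item Over a number field, the discrete spectrum of an inner form satisfies multiplicity one and strong multiplicity one. A cuspidal representation $\Pi$ of $GL_n$ is of the form $\JL(\pi)$ if and only if each $\Pi_v$ is in the image of the local map above. In that case $\pi$ is cuspidal, $\pi_v\in\Irr_{<1/2}$ and $\Pi_v=\JL(\pi_v)$ ([Ba], [BR]). The exponents of $\Pi_v$ satisfy $|\re\lambda_i|\leqslant\frac12-\frac1{n^2+1}$ ([LRS], [MS]).
\end{enumerate}

\subsection{Asai factors and a spectral limit}\label{asai}

We use Shahidi's Asai factors [Sh2]. They agree with the Artin factors of the parameter ([He], [Shk]). If $E=F\times F$ and $\pi=\sigma_1\boxtimes\sigma_2$, they are the Rankin-Selberg factors of $\sigma_1\times\sigma_2$.

Let $\Irr^+(G)\subset\Irr_{<1/2}(G)$ be the subset of representations with conjugate-orthogonal parameter. If $E=F\times F$, these are the $\sigma\boxtimes\sigma^\vee$. If $E$ is a field, $\Irr^+(G)$ is the union of the families
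\begin{equation}\label{plusfamily}
\delta_1\times\dots\times\delta_r\times\rho_1[z_1]\times\rho_1^*[-z_1]\times\dots\times\rho_l[z_l]\times\rho_l^*[-z_l],\qquad|\re z_j|<\tfrac12.
\end{equation}
Here the $\rho_j$ are discrete series, and the $\delta_i$ are distinct discrete series such that $L(s,\delta_i,\As)$ has a pole at $s=0$. The tempered members are those with $\re z=0$. Hence a holomorphic function on $\Irr_{<1/2}(G)$ which vanishes on $\Temp^+(G)$ vanishes on $\Irr^+(G)$.

Suppose that $E$ is a field. Base change (stable for $n$ odd, unstable for $n$ even) identifies $\Temp^+(G')$ with the set of tempered parameters $\sigma$ of $U(n)$. We let $\mu$ be the measure $|\gamma^*(0,\sigma,\mathrm{Ad},\psi)|\,|S_\sigma|^{-1}d\sigma$ of [Beu3, \S1.1]. It has full support, and we restrict it to $\Temp^+(G)$ by means of (J2). If $E=F\times F$, then $\mu$ is the Plancherel measure of $GL_n(F)$, restricted in the same way.

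The next statement is [Beu3, Proposition 3.4.1 and Theorem 1].

\begin{theo}[Beuzart-Plessis]\label{limit}
Suppose that $E$ is a field, and let $\mu_0$ be the Plancherel measure of $G'/F^\times$.
\begin{enumerate}[(i)]
\item There is a measurable function $\kappa$ of absolute value $1$ on $\Temp^+(G')$ such that, for every smooth compactly supported function $\Psi$ on $\Temp(G'/F^\times)$,
$$\lim_{s\to0^+}n\gamma(s,1_F,\psi)\int_{\Temp(G'/F^\times)}\frac{\Psi(\pi)}{\gamma(s,\pi,\As,\psi)}d\mu_0(\pi)=\int_{\Temp^+(G')}\Psi(\pi)\kappa(\pi)d\mu(\pi).$$
\item $L^2(H'\bs G')\simeq\int^\oplus_{\Temp^+(G')}\pi\,d\mu(\pi)$.
\end{enumerate}
\end{theo}

Finally let $F$ be a number field and $\Pi$ a unitary cuspidal representation of $GL_n(\A_E)$. For $S$ large we have the following.

\begin{enumerate}[({L}1)]
\item $L^S(s,\Pi,\As)=\prod_{v\in S}\gamma(s,\Pi_v,\As,\psi_v)\cdot L^S(1-s,\Pi^\vee,\As)$ ([Sh2]).
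\item The functions $L^S(s,\Pi,\As)$ and $L^S(s,\Pi,\As\otimes\eta)$ do not vanish at $s=1$ ([Sh1]). Their product $L^S(s,\Pi\times\Pi^\theta)$ has a simple pole there if $\Pi^*=\Pi$, and no pole otherwise ([JS]).
\item If $L^S(s,\Pi,\As)$ has a pole at $s=1$, then $\Pi$ is $GL_n(\A)$-distinguished ([Fl1]). Hence $\Pi_v\in\Irr^+(G'_v)$ for all $v$ ([Mat1], [Kem]).
\end{enumerate}

\subsection{Intertwining operators}

Let $F$ be local and $D$ a central division algebra over $F$. For $i=1,2$, let $\sigma_i\in\Irr_{<1/2}(GL_{m_i}(D))$, and let $n_i$ be the degree of $M_{m_i}(D)$. Let $M(\sigma_1,\sigma_2):\sigma_1\times\sigma_2\to\sigma_2\times\sigma_1$ be the standard intertwining operator. It is defined with the permutation matrix exchanging the two blocks and with the self-dual measure on each matrix entry. Put
$$N(\sigma_1,\sigma_2)=\gamma(0,\sigma_1\times\sigma_2^\vee,\psi)M(\sigma_1,\sigma_2),$$
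a meromorphic function of the parameters. Shahidi's formula for the $\mu$-function [Sh2] remains valid for inner forms [AC, Chapter 2, \S2], and it says that
\begin{equation}\label{NN}
N(\sigma_2,\sigma_1)N(\sigma_1,\sigma_2)=\omega_{\sigma_1}(-1)^{n_2}\omega_{\sigma_2}(-1)^{n_1}.
\end{equation}
Throughout the paper we write $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\mathbf n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$.

Part (ii) of the next lemma is a case of the local intertwining relation ([KS], [AKMS]). We include a proof in our normalization.

\begin{lem}\label{intertwining}
\begin{enumerate}[(i)]
\item $N(\sigma_1,\sigma_2)$ is holomorphic on $\Irr_{<1/2}\times\Irr_{<1/2}$.
\item For $\sigma\in\Irr_{<1/2}(H)$, the operator $N(\sigma,\sigma)$ is the scalar $\omega_\sigma(-1)^n$.
\item For such $\sigma$, for $u_i\in\sigma$, $u_i'\in\sigma^\vee$ and $\Phi\in C_c^\infty(A)$, the value at $s=0$ of the meromorphic continuation of
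$$\gamma(s,\sigma\times\sigma^\vee,\psi)\int_H\Phi(x)\langle\sigma(x)u_1,u_1'\rangle\langle\sigma(x^{-1})u_2,u_2'\rangle|\nu(x)|_F^sdx$$
is $\omega_\sigma(-1)^{n-1}\Phi(0)\langle u_1,u_2'\rangle\langle u_2,u_1'\rangle$.
\end{enumerate}
\end{lem}

\begin{pf}
(i) By multiplicativity it suffices to treat $N(\delta_1[z],\delta_2)$ for discrete series $\delta_1,\delta_2$ and $|\re z|<1$. If $0<\re z<1$, the intertwining integral converges and the $\gamma$-factor is finite and nonzero. The operator is then holomorphic and nonzero, hence invertible by (J1). By \eqref{NN} it is therefore holomorphic for $-1<\re z<0$ as well. On the line $\re z=0$ it is unitary, again by \eqref{NN}, so it has no pole there.

(ii) and (iii). By (J1) and \eqref{NN}, $N(\sigma,\sigma)$ is a sign $\epsilon$. By (i), this sign is constant along each family \eqref{family}. Let $\varphi_s\in\sigma[s/2]\times\sigma[-s/2]$ be supported in the big cell, with $\varphi_s(w\mathbf n(x))=\Phi(x)u_1\otimes u_2$. We have
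$$w\mathbf n(x^{-1})w=\begin{pmatrix}-x&1\\0&x^{-1}\end{pmatrix}w\mathbf n(x).$$
So for $\re s$ large, $(M\varphi_s)(w)$ is obtained by exchanging the two tensor factors in
$$\int_H\Phi(x)\,\sigma(-x)u_1\otimes\sigma(x^{-1})u_2\,|\nu(x)|_F^sdx.$$
This proves (iii) with $\epsilon\,\omega_\sigma(-1)$ in place of $\omega_\sigma(-1)^{n-1}$.

To find $\epsilon$ we may assume that $\sigma$ is tempered. Take $\Phi\geqslant0$ with $\Phi(0)>0$, $u_1=u_2=u\neq 0$ and $u_i'=\langle\cdot,u\rangle$. The integral in (iii) then converges and is positive for all $s>0$. For $0<s<1$ the $\gamma$-factor is a positive multiple of $\varepsilon(\frac12,\sigma\times\sigma^\vee,\psi)=\omega_\sigma(-1)^{n-1}$ (see [BH]; over $\R$ or $\C$ this is read off from the parameter). Hence $\epsilon\,\omega_\sigma(-1)=\omega_\sigma(-1)^{n-1}$.
\end{pf}

\section{Local periods and the Plancherel formula}\label{local}

In this section $F$ is local.

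\subsection{Zeta integrals and the open intertwining period}\label{open}

Put $G_2=GL_2(B)$ and $H_2=GL_2(A)$. Let $P\subset G_2$ be the upper triangular parabolic subgroup, with Levi factor $G\times G$, and let $P_H=P\cap H_2$. Set
$$\xi=\begin{pmatrix}-1/(2\tau)&1/2\\1&\tau\end{pmatrix},\qquad L=H_2\cap\xi^{-1}P\xi=\{\xi^{-1}\diag(a,a^\theta)\xi\,;\ a\in G\}\simeq G.$$
The double coset $P\xi H_2$ is open. The matrices $q(y,x)=\left(\begin{smallmatrix}1&y\\0&x\end{smallmatrix}\right)$, with $y\in A$ and $x\in H$, form a group. It embeds in $L\bs H_2$ as an open subset with negligible complement. We give $L\bs H_2$ the invariant measure which restricts to the right Haar measure $|\nu(x)|_F^{-n}dy\,dx$ of this group.

The first column $(p,r)$ of the element of $L$ attached to $a$ is given by $a^\theta=p+\tau r$. Hence our measure is the quotient of the measure of $H_2$ by the Haar measure of $G$ built from $dp\,dr$. The latter differs from the measure of \S\ref{measures} by a fixed power of $|4\tau^2|_F$. This factor disappears globally by the product formula.

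For a representation $\pi$ of $G$, put $I(\pi)=\pi\times\pi^*$. Let $\langle\cdot\rangle:\pi\otimes\pi^*\to\C$ be the canonical pairing; it is invariant under the elements $(a,a^\theta)$. The {\it open intertwining period} is the $H_2$-invariant linear form
$$\ell_\pi(\varphi)=\int_{L\bs H_2}\langle\varphi(\xi h)\rangle dh,\qquad\varphi\in I(\pi).$$
The following result is proved in the appendix.

\begin{prop}\label{holomorphy}
Let $\pi_\lambda=\delta_1[\lambda_1]\times\dots\times\delta_k[\lambda_k]$, or a tensor product of two such representations if $E=F\times F$. The integral $\ell_{\pi_\lambda}$ converges absolutely when all the $\re\lambda_i$ are large, and it continues meromorphically in $\lambda$. The normalized period
$$\ell^\natural_\pi=\gamma(0,\pi,\As,\psi)\,\ell_\pi$$
is a holomorphic family of continuous linear forms on $\Irr_{<1/2}(G)$.
\end{prop}

Let $\Phi_1,\Phi\in C_c^\infty(A)$ with $\int_A\Phi_1=1$, and let $u\in\pi$, $u'\in\pi^\vee$. Let $\varphi_s\in I(\pi[s/2])$ be the section supported in the big cell such that
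\begin{equation}\label{section}
\varphi_s(w\mathbf n(y+\tau x))=\Phi_1(y)\Phi(x)\,u\otimes u',\qquad x,y\in A.
\end{equation}
One checks that
$$\xi q(y,x)=\begin{pmatrix}x&-1/(2\tau)\\0&1\end{pmatrix}w\mathbf n(y+\tau x).$$
Since $\delta_P^{1/2}(\diag(x,1))=|\nu(x)|_F^n$, it follows that
\begin{equation}\label{openzeta}
\ell_{\pi[s/2]}(\varphi_s)=Z(s,\Phi,u,u').
\end{equation}
We also have $\gamma(0,\pi[s/2],\As,\psi)=\gamma(s,\pi,\As,\psi)$. Proposition \ref{holomorphy} therefore gives the following.

\begin{cor}\label{Znat}
For $\pi\in\Irr_{<1/2}(G)$, the integral $Z(s,\Phi,u,u')$ converges for $\re s$ large and continues meromorphically. The limit
$$Z^\natural_\pi(\Phi,u\otimes u')=\lim_{s\to0}\gamma(s,\pi,\As,\psi)Z(s,\Phi,u,u')$$
exists. It is a continuous linear form on $\pi\widehat\otimes\pi^\vee$, and it is holomorphic in $\pi\in\Irr_{<1/2}(G)$.
\end{cor}

\subsection{Proof of Theorem \ref{theoA}}\label{proofA}

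Suppose first that $E=F\times F$ and $\pi=\sigma\boxtimes\sigma^\vee$. Part (i) is Lemma \ref{intertwining}(iii). That lemma also shows that
\begin{equation}\label{splitchar}
J_\pi(f)=\omega_\sigma(-1)^{n-1}\Tr\sigma(\widetilde f),\qquad\text{where }\widetilde f(x)=\int_Hf(xh,h)dh.
\end{equation}
Part (ii) is then the Plancherel formula of $H$, combined with (J2).

From now on $E$ is a field. Let $\cC(G)$ be the Harish-Chandra Schwartz space and $\Xi$ the Harish-Chandra function of $G$. Let $P_0$ be a minimal parabolic subgroup of $H$. On $P_0$, the modulus character of the corresponding parabolic subgroup of $G$ is $\delta_{P_0}^2$. So for $a$ in the positive chamber of a maximal split torus of $H$, $\Xi(a)$ is bounded by $\delta_{P_0}(a)^{-1}$ times a power of $1+\log\|a\|$. The density of the Haar measure of $H$ in the Cartan decomposition is $O(\delta_{P_0}(a))$. Two things follow:
\begin{itemize}
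\item integration over $H$ converges absolutely and is continuous on $\cC(G)$;
\item $\int_H\Xi(h)|\Phi(h)||\nu(h)|_F^sdh$ is finite for $s>0$ and $\Phi\in C_c^\infty(A)$.
\end{itemize}
Let $\cC_0(G)\subset\cC(G)$ be the subspace of those $f$ for which $\pi\mapsto\pi(f)$ is compactly supported on $\Temp(G)$.

\begin{lem}\label{integrated}
For all $f\in\cC_0(G)$ and $\Phi\in C_c^\infty(A)$,
$$\Phi(0)\int_Hf(h)dh=\int_{\Temp^+(G)}Z_\pi^\natural(\Phi,\pi(f))\,\kappa(\pi)\,d\mu(\pi).$$
\end{lem}

\begin{pf}
Put $f_0(g)=\int_{F^\times}f(tg)dt$. For $s>0$ consider
$$T(s)=\int_Hf_0(h^{-1})\Phi(h)|\nu(h)|_F^sdh=\int_{F^\times\bs H}f_0(h^{-1})\int_{F^\times}\Phi(th)|\nu(th)|_F^s\,dt\,dh.$$
Choose representatives $h$ in a fixed compact subset of $A\setminus\{0\}$. The inner integral is then $O(1/s)$, uniformly in $h$, as $s\to0^+$. By Tate's functional equation, its product with $\gamma(ns,1_F,\psi)$ tends to $\Phi(0)$. Since $\gamma(s,1_F,\psi)$ has a simple zero at $s=0$, dominated convergence gives
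$$\lim_{s\to0^+}n\gamma(s,1_F,\psi)T(s)=\Phi(0)\int_Hf(h)dh.$$

On the other hand, the Plancherel formula and (J2) give
$$f_0(h^{-1})=\int_{\Temp(G/F^\times)}\Tr(\pi(h)\pi(f))d\mu_0(\pi).$$
The integrand is compactly supported in $\pi$, and it is $O(\Xi(h))$ uniformly in $\pi$. For $0<s<1$ we may therefore interchange the two integrals, and we get
$$T(s)=\int_{\Temp(G/F^\times)}\frac{\Psi_s(\pi)}{\gamma(s,\pi,\As,\psi)}d\mu_0(\pi),\qquad\Psi_s(\pi)=Z^\natural_{\pi[s/2]}(\Phi,\pi(f)).$$
Extend $\Psi_s$ by zero to $\Temp(G'/F^\times)$. By Corollary \ref{Znat}, $\Psi_s$ tends to $\Psi_0$ in the Fr\'echet space of smooth functions supported in a fixed compact set. By the Banach-Steinhaus theorem, the linear forms on the left of Theorem \ref{limit}(i) are equicontinuous on that space along any sequence $s\to0^+$. So $n\gamma(s,1_F,\psi)T(s)$ also tends to $\int\Psi_0\,\kappa\,d\mu$.
\end{pf}

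We now localize this identity, as in [Beu1, \S4.4]. Let $z$ be a smooth compactly supported function on $\Temp(G)$ and let $f\in\cC(G)$. There is a function $zf\in\cC_0(G)$ such that $\pi(zf)=z(\pi)\pi(f)$ for all tempered $\pi$ ([Ar], [Wa]).

Suppose that $\Phi(0)=0$. Applying the lemma to all the functions $zf$, we find that $Z^\natural_\pi(\Phi,\pi(f))=0$ for $\mu$-almost all $\pi$. By continuity this holds on all of $\Temp^+(G)$. Since $f$ is arbitrary, $Z_\pi^\natural(\Phi,\cdot)$ vanishes on $\Temp^+(G)$. By holomorphy it vanishes on $\Irr^+(G)$.

Thus for $\pi\in\Irr^+(G)$ there is a form $\alpha_\pi$ such that $Z_\pi^\natural(\Phi,\cdot)=\Phi(0)\alpha_\pi$ for every $\Phi$. Translating $u$ or $u'$ by an element of $H$ has the same effect on $Z^\natural_\pi$ as translating $\Phi$ on the right or on the left. This does not change $\Phi(0)$, so $\alpha_\pi$ is $H\times H$-invariant. This proves (i).

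For (ii), write $f^H(g)=\int_Hf(hg)dh$ and $f^\dagger(g)=\overline{f(g^{-1})}$. Let $f\in C_c^\infty(G)$. Lemma \ref{integrated}, applied to $(zf)\ast(zf)^\dagger$, gives
\begin{equation}\label{positive}
\|(zf)^H\|^2_{L^2(H\bs G)}=\int_{\Temp^+(G)}|z(\pi)|^2\kappa(\pi)J_\pi(f\ast f^\dagger)d\mu(\pi).
\end{equation}
Let $z$ vary, and let $f$ run through a countable dense set. We see that $\kappa(\pi)\alpha_\pi$ is positive semi-definite for almost all $\pi$. Being a multiple of a positive semi-definite form by a scalar of absolute value $1$ is a closed condition. Hence $\alpha_\pi^{Pl}(u,u)=|\alpha_\pi(u,u)|$ defines a positive semi-definite hermitian form for every $\pi\in\Temp^+(G)$. It is continuous in $\pi$ and equals $\kappa(\pi)\alpha_\pi$ almost everywhere.

Finally let $z$ increase to $1$ in such a way that $zf\to f$ in $\cC(G)$. By monotone convergence, \eqref{positive} becomes \eqref{planch}. $\blacksquare$

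\begin{rem}\label{obstruction}
Suppose that $A$ is a division algebra, so that $F^\times\bs H$ is compact. Integrating first over $F^\times$ in \eqref{zeta}, we get
$$\alpha_\pi(u,u')=\lim_{s\to0}\frac{\gamma(s,\pi,\As,\psi)}{n\gamma(s,1_F,\psi)}\int_{F^\times\bs H}\langle\pi(h)u,u'\rangle dh.$$
So $\alpha_\pi=0$ whenever $L(s,\pi,\As)$ has a multiple pole at $s=0$, even if $\pi$ has an $H$-fixed vector. This is how a locally distinguished cuspidal representation can have zero period, as in [FH] and [MOY].
\end{rem}

\subsection{The unramified computation}

Suppose that $F$ is $p$-adic, $A$ is split, $E/F$ and $\psi$ are unramified, and $2\tau$ is a unit. Write $K_H$, $K_G$ and $K_{H_2}$ for the standard maximal compact subgroups. Let $\pi$ be unramified, with spherical vectors $u_0\in\pi$ and $u'_0\in\pi^\vee$ such that $\langle u_0,u'_0\rangle=1$. Let $\varphi^0_s\in I(\pi[s/2])$ be the spherical section with value $u_0\otimes u_0'$ at $1$. Jacquet, Lapid and Rogawski [JLR, Theorem 36] proved that
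\begin{equation}\label{unram}
\ell_{\pi[s/2]}(\varphi^0_s)=\frac{\vol(K_{H_2})}{\vol(K_G)}\,\frac{L(s,\pi,\As)}{L(s+1,\pi,\As\otimes\eta)}.
\end{equation}
The next lemma shows that $\cL^S(1,\Pi)$ is the regularized product of the local periods outside $S$.

\begin{lem}
If moreover $\pi\in\Irr^+(G)$, then $\alpha_\pi(u_0,u_0')=\cL(1,\pi)$.
\end{lem}

\begin{pf}
The linear form
$$\varphi\mapsto\int_{P_H\bs H_2}\alpha_\pi(\varphi(h))dh=\int_A\alpha_\pi(\varphi(w\mathbf n(y)))dy$$
is $H_2$-invariant on $I(\pi)$. By \eqref{openzeta} it agrees with $\ell_\pi^\natural$ on sections supported in the big cell. The $H_2$-translates of the big cell cover $G_2$, because $H_2$ is Zariski dense in $G_2$ viewed as a group over $E$. So the two forms are equal. The value of the first one at $\varphi_0^0$ is $\vol(K_{H_2})\vol(K_H)^{-2}\alpha_\pi(u_0,u_0')$. We conclude by \eqref{unram}, since $\vol(K_H)^2/\vol(K_G)=\prod_{i=1}^nL(i,\eta)/\zeta_F(i)$.
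\end{pf}

\section{Proof of the period formula}\label{global}

Now $F$ is a number field, and $\pi$, $\Pi$ are as in the introduction. We realize $\pi^*$ on the functions $\phi^*(g)=\overline{\phi(g^\theta)}$, $\phi\in\pi$.

If $\cP\neq0$ on $\pi$, then $\pi_v^*\simeq\pi_v$ for almost all $v$ by [Fl2], so $\pi^*=\pi$ by (J3). If $L(s,\Pi,\As)$ has a pole at $s=1$, then $\pi^*=\pi$ by (L2). We may therefore assume that $\pi^*=\pi$.

\subsection{The global intertwining operator}

Fix a maximal compact subgroup $K_{H_2}$ of $H_2(\A)$ and a maximal compact subgroup $K$ of $G_2(\A)$ containing it. For $g=\mathbf n(x)\diag(a,d)k$ with $k\in K$, put $t(g)=\frac12\log|\nu(a)/\nu(d)|_E$.

Let $\varphi\in I(\pi)=\pi\times\pi$ be $K$-finite, and put $\varphi_s=e^{st(\cdot)}\varphi\in I(\pi[s/2])$. We regard $\varphi_s$ either as a function with values in $\pi\otimes\pi^*$ or, by evaluation at $1$, as a complex function. Let $E(\varphi_s)$ be the Eisenstein series. Its constant term along $P$ is $E_P(\varphi_s)=\varphi_s+M(s)\varphi_s$. Both $E(\varphi_s)$ and $M(s)$ are holomorphic at $s=0$ ([MW]).

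\begin{lem}\label{minusone}
$M(0)=-1$.
\end{lem}

\begin{pf}
By the Gindikin-Karpelevich formula and the functional equation, for $S$ large the operator $M(s)$ acts on $\varphi_s$ as
$$\frac{L^S(1-s,\Pi^\vee\times\Pi)}{L^S(1+s,\Pi\times\Pi^\vee)}\bigotimes_{v'}N(\pi_{v'}[s/2],\pi_{v'}[-s/2]).$$
Here $v'$ runs over the places of $E$ above $S$. The quotient tends to $-1$, because the pole at $1$ is simple. By Lemma \ref{intertwining}, the tensor product tends to $\prod_{v'}\omega_{\pi_{v'}}(-1)^n=1$.
\end{pf}

\subsection{The Maass-Selberg relation}

On $\pi\otimes\pi^*$ we use the pairing $\langle\phi_1\otimes\phi_2\rangle=\int_{G(F)\bs G(\A)^1}\phi_1(a)\phi_2(a^\theta)da$. Using Tamagawa measures on all groups, define the open and closed periods
$$\ell(\varphi_s)=\int_{L(\A)\bs H_2(\A)}\langle\varphi_s(\xi h)\rangle dh,\qquad\ell^c(\varphi)=\int_{P_H(\A)\bs H_2(\A)}(\cP\otimes\cP)(\varphi(h))dh.$$
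The first integral converges absolutely for $\re s$ large. Indeed cusp forms are bounded, so it is dominated by the analogous integral for the trivial representation, to which \eqref{unram} applies. The second integral is an integral over $K_{H_2}$, and in this form it makes sense on $I(\pi[s/2])$ for every $s$.

Embed $\R_{>0}$ in $\A^\times$ at the archimedean places so that $|r|_F=r$. Give it the measure $dr/r$, and put $[H_2]=\R_{>0}H_2(F)\bs H_2(\A)$. For $T$ large, the mixed truncation of $E(\varphi_s)$ is
$$\Lambda^TE(\varphi_s)(h)=E(\varphi_s)(h)-\sum_{\gamma\in P_H(F)\bs H_2(F)}E_P(\varphi_s)(\gamma h)\,\mathbf 1_{t(\gamma h)>T}.$$
The other constant terms vanish by cuspidality. Mixed truncation maps functions of uniform moderate growth continuously to rapidly decreasing functions on $[H_2]$ ([JLR], [LR], [Zy]). In particular, the integral of $\Lambda^TE(\varphi_s)$ over $[H_2]$ is meromorphic in $s$ and holomorphic at $s=0$.

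The following relation is due to [JLR] and [LR], and to [MOY] in the present generality. We repeat the argument because we need the constants.

\begin{prop}\label{MS}
For $\re s$ large,
$$\int_{[H_2]}\Lambda^TE(\varphi_s)(h)dh=2n\,\ell(\varphi_s)+n\frac{e^{sT}}{s}\ell^c(\varphi)-n\frac{e^{-sT}}{s}\ell^c(M(s)\varphi_s).$$
\end{prop}

\begin{pf}
We first show that the left side equals
\begin{equation}\label{unfolded}
\int_{\R_{>0}L(F)\bs H_2(\A)}\varphi_s(\xi h)dh+\int_{\R_{>0}P_H(F)\bs H_2(\A)}\big(\varphi_s\mathbf 1_{t\leqslant T}-M(s)\varphi_s\mathbf 1_{t>T}\big)(h)dh.
\end{equation}
Both expressions converge absolutely and grow at most polynomially on a vertical line far to the right. So it suffices to compare them after integration along that line against the Laplace transform of an arbitrary $\beta\in C_c^\infty(\R)$. This replaces $\varphi_s$ by $\varphi_\beta=\beta(t(\cdot))\varphi$, and $E(\varphi_s)$ by the pseudo-Eisenstein series $\sum_{\gamma\in P(F)\bs G_2(F)}\varphi_\beta(\gamma\,\cdot)$.

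The series of absolute values is bounded [MW, II.1.10], so the integral over $[H_2]$ unfolds according to $P(F)\bs G_2(F)/H_2(F)$. Identify $P(F)\bs G_2(F)$ with the set of right ideals $V$ of $M_2(B)$ of half dimension. By the Skolem-Noether theorem, those with $V\cap V^\theta=0$ form the orbit of $\xi$, and those with $V=V^\theta$ form the orbit of $1$. For any other $V$, consider the unipotent radical of its stabilizer in $H_2$. Its projection to the Levi factor $G\times G$ is the unipotent radical of the proper parabolic subgroup defined by $V\cap V^\theta$ and $V+V^\theta$. Such an orbit contributes $0$ by cuspidality. Subtracting the integral of the truncated constant term gives \eqref{unfolded}.

It remains to evaluate \eqref{unfolded}. For $r\in\R_{>0}\subset G(\A)$ we have $|\nu(r)|_E=r^{2n}$. Hence $\R_{>0}G(F)\bs G(\A)$ has volume $2n$, and the first term is $2n\,\ell(\varphi_s)$.

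For the second term, use the coordinates $t_1=\log|\nu(a)|_F$ and $t_2=\log|\nu(d)|_F$ on $H(\A)\times H(\A)$. Then $t=t_1-t_2$, and $r\in\R_{>0}$ translates both coordinates by $n\log r$. The quotient of $dt_1dt_2$ by $dr/r$ is thus $n\,dt$. Moreover $\delta_P^{1/2}$ restricts to $\delta_{P_H}$. The second term is therefore
$$n\,\ell^c(\varphi)\int_{-\infty}^Te^{st}dt-n\,\ell^c(M(s)\varphi_s)\int_T^{\infty}e^{-st}dt,$$
as required.
\end{pf}

Taking residues at $s=0$ and using Lemma \ref{minusone}, we obtain
\begin{equation}\label{residue}
\ell^c(\varphi)=-\Res_{s=0}\ell(\varphi_s).
\end{equation}

\subsection{Proof of Theorem \ref{theoB}}

Let $\phi=\otimes_v\phi_v$. We may assume that $\langle\phi,\phi\rangle=1$ and that $\langle\phi_v,\phi_v\rangle=1$ for all $v$. Choose $S$ so large that all the data are unramified outside $S$. Let $\varphi=\otimes_v\varphi_v$, where for $v\notin S$ the section $\varphi_v$ is spherical with value $\phi_v\otimes\phi_v^*$ at $1$.

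The pairing $\langle\cdot\rangle$ is the product of the local pairings. So \S\ref{measures} and \eqref{unram} give
$$\ell(\varphi_s)=\frac{\Delta^S_B}{\Delta^S_{M_2(A)}}\,\frac{L^S(s,\Pi,\As)}{L^S(s+1,\Pi,\As\otimes\eta)}\prod_{v\in S}\ell_{\pi_v[s/2]}(\varphi_{v,s}).$$
Since $\Pi^\vee=\Pi^\theta$ has the same Asai $L$-function as $\Pi$, (L1) turns this into
$$\ell(\varphi_s)=\frac{\Delta^S_B}{\Delta^S_{M_2(A)}}\,\frac{L^S(1-s,\Pi,\As)}{L^S(1+s,\Pi,\As\otimes\eta)}\prod_{v\in S}\ell^\natural_{\pi_v[s/2]}(\varphi_{v,s}).$$
The product over $S$ is holomorphic at $s=0$ by Proposition \ref{holomorphy}. For the closed period, with $A_S=\prod_{v\in S}A_v$, we have
$$\ell^c(\varphi)=\frac{(\Delta_A^S)^2}{\Delta^S_{M_2(A)}}\int_{A_S}(\cP\otimes\cP)(\varphi(w\mathbf n(y)))dy.$$
Thus \eqref{residue} reads
\begin{equation}\label{main}
\int_{A_S}(\cP\otimes\cP)(\varphi(w\mathbf n(y)))dy=c\prod_{v\in S}\ell^\natural_{\pi_v}(\varphi_v),
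\end{equation}
where
$$c=\frac{\Delta_B^S}{(\Delta_A^S)^2}\lim_{s\to0}\frac{-s\,L^S(1-s,\Pi,\As)}{L^S(1+s,\Pi,\As\otimes\eta)}.$$
By (L2), $c=0$ if $L(s,\Pi,\As)$ has no pole at $s=1$. Otherwise $c=\cL^S(1,\Pi)\neq0$, because $\zeta_E(s)=\zeta_F(s)L(s,\eta)$.

Both sides of \eqref{main} are continuous in the archimedean components of $\varphi$. So \eqref{main} holds without the assumption of $K$-finiteness. For $v\in S$ we now take the section \eqref{section}, with $u\otimes u'=\phi_v\otimes\phi_v^*$ and $\Phi_v(0)=1$. The left side of \eqref{main} becomes $|\cP(\phi)|^2$. By \eqref{openzeta}, the right side becomes $c\prod_{v\in S}Z^\natural_{\pi_v}(\Phi_v,\phi_v\otimes\phi^*_v)$.

If there is no pole, this is zero. If there is a pole, then $\pi_v\in\Irr^+(G_v)$ by (L3), and the local factors are $\alpha_{\pi_v}(\phi_v,\phi_v)$ by Theorem \ref{theoA}(i). This is the stated formula.

Finally, suppose that there is a pole and that $\pi$ is everywhere tempered. Then $\cL^S(s,\Pi)$ is positive for real $s>1$, so $\cL^S(1,\Pi)>0$. Taking absolute values and applying Theorem \ref{theoA}(ii), we obtain Conjecture \ref{SVconj} with $q=1$. $\blacksquare$

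\medskip

For $f\in C_c^\infty(G(\A))$, put $J_\pi(f)=\sum_\phi\cP(\pi(f)\phi)\overline{\cP(\phi)}$, the sum being over an orthonormal basis of $\pi$. Suppose that $f=\otimes_vf_v$, where $\otimes_{v\notin S}f_v$ is the characteristic function of a maximal compact subgroup. If $L(s,\Pi,\As)$ has a pole at $s=1$ and $S$ is large, then polarizing Theorem \ref{theoB} gives
\begin{equation}\label{Jfactor}
J_\pi(f)=(\Delta_B^S)^{-1}\cL^S(1,\Pi)\prod_{v\in S}J_{\pi_v}(f_v).
\end{equation}
The constant in front depends only on $\Pi$ and $S$, and not on $A$.

\section{Comparison of relative characters}\label{comparison}

\subsection{Orbital integrals and transfer}\label{orbital}

Let $X=\{x\in G\,;\ xx^\theta=1\}$. By Hilbert's Theorem 90, the map $g\mapsto g(g^\theta)^{-1}$ identifies $G/H$ with $X$ on local, global and adelic points. The group $H$ acts on $X$ by conjugation.

Call $x\in X(F)$ {\it regular} if its reduced characteristic polynomial $p$ is separable. Then $E[x]$ is $\theta$-stable, and $K_p=E[x]^\theta$ is an \'etale $F$-algebra of degree $n$ which depends only on $p$. The elements of $X(F)$ with polynomial $p$ correspond to the embeddings of $K_p$ in $A$. They form a single $H(F)$-orbit, with stabilizer $K_p^\times$. If $F$ is a number field and $K_p$ is a field, then $K_p$ embeds in a given central simple algebra of degree $n$ if and only if it does so at every place.

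Let $F$ be local and $f\in C_c^\infty(G)$. Define a function $\widetilde f$ on $X$ by $\widetilde f(g(g^\theta)^{-1})=\int_Hf(gh)dh$. If $x\in X$ is regular with polynomial $p$, put
$$O(p,f)=\int_{K_p^\times\bs H}\widetilde f(h^{-1}xh)dh.$$
Put $O(p,f)=0$ if no element of $X$ has polynomial $p$. We say that $f\in C_c^\infty(G)$ and $f'\in C_c^\infty(G')$ {\it match} if $O(p,f)=O(p,f')$ for all separable $p$.

If $E=F\times F$, then $X\simeq H$ and these are ordinary orbital integrals. In that case Theorem \ref{theoC} follows from \eqref{splitchar}, the Weyl integration formula and (J2). For its second assertion, note that a representation in $\Irr_{<1/2}$ which is not a transfer is induced from a Levi subgroup that does not transfer. Its character therefore vanishes on the regular classes coming from $H$.

For the rest of the proof, $E/F$ is a quadratic extension of local fields.

\subsection{A globalization result}

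Choose a quadratic extension of number fields $\E/\F$ and a place $v_0$ of $\F$ with $\E_{v_0}/\F_{v_0}\simeq E/F$. Changing $\psi$ preserves matching and multiplies both sides of the identity in Theorem \ref{theoC} by the same number. So we may assume that $\psi$ is a component of a global character.

Choose three other finite places $v_1,v_2,v_3$ which split in $\E$. Let $\D'$ be the central simple $\F$-algebra of degree $n$ with invariant $1/n$ at $v_2$, $-1/n$ at $v_3$ and $0$ elsewhere. Let $\D$ have the same invariants as $\D'$, except for $\mathrm{inv}(A)$ at $v_0$ and $-\mathrm{inv}(A)$ at $v_1$. Thus
$$\D_{v_0}\simeq A,\qquad\D'_{v_0}\simeq M_n(F),\qquad e(\D_{v_1})=e(A).$$
We identify $\D_v$ with $\D'_v$ for $v\neq v_0,v_1$, compatibly with maximal orders at almost all places. Both algebras are division algebras and remain so over $\E$. Hence the associated groups $H_\D\subset G_\D$ and $H_{\D'}\subset G_{\D'}$ have compact automorphic quotients modulo $\R_{>0}$.

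Consider the automorphic representations $\pi'$ of $G_{\D'}$, trivial on $\R_{>0}$, which have a nonzero Galois period and are supercuspidal at $v_1$. Let $\Sigma$ be the set of their components $\pi'_{v_0}$. For such a $\pi'$, the transfer $\JL(\pi')$ has a supercuspidal component, so it is cuspidal. Theorem \ref{theoB} then shows that $\Sigma\subset\Irr^+(G')$.

The proof of the next proposition follows [SV, Theorem 16.3.2], [ILM, Appendix A] and [Beu1, \S3.6].

\begin{prop}\label{dense}
Every $\sigma'\in\Temp^+(G')$ is of the form $\pi_\lambda$, for a family \eqref{family} and a limit $\lambda$ of points $\lambda^{(j)}$ such that $\pi_{\lambda^{(j)}}\in\Sigma$.
\end{prop}

\begin{pf}
We first show that $L^2(H'\bs G')$ is weakly contained in $\Sigma$. Let $f_{v_0}\in C_c^\infty(G')$, and let $C\subset G'$ be compact. Complete $f_{v_0}$ to a function $f=\otimes_vf_v$ on $G_{\D'}(\A_\F)$ such that $f_v^H\neq0$ for $v\neq v_0$. We take $f_{v_1}$ in a supercuspidal Bernstein component, which is possible because $v_1$ splits. At one further finite place $v_4$ we take the characteristic function of a small compact open subgroup. Put
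$$\Theta(g)=\sum_{\gamma\in H_{\D'}(\F)\bs G_{\D'}(\F)}f^H(\gamma g).$$
The scalar product of $\phi\in\pi'$ with $\Theta$ is a constant times $\cP(\pi'(\overline f)\phi)$. So only the representations used to define $\Sigma$ occur in $\Theta$.

For $g\in C$, unfold $\langle R(g)\Theta,\Theta\rangle$ into a sum over $\gamma\in H_{\D'}(\F)\bs G_{\D'}(\F)$. If $\gamma$ contributes, the polynomial of $x=\gamma(\gamma^\theta)^{-1}$ is rational and lies in a fixed compact adelic set. It therefore belongs to a fixed finite set. At $v_4$ it is close to $(T-1)^n$. If the subgroup at $v_4$ is small enough, it must equal $(T-1)^n$. Since $\D'\otimes_\F\E$ is a division algebra, this forces $x=1$. So only the trivial coset contributes, and
$$\langle R(g)\Theta,\Theta\rangle=c\,\langle R(g)f_{v_0}^H,f_{v_0}^H\rangle_{L^2(H'\bs G')}\qquad(g\in C)$$
for some $c>0$. This proves the weak containment.

By Theorem \ref{limit}(ii), every $\sigma'\in\Temp^+(G')$ is now a limit, for the Fell topology, of a sequence $\sigma_j\in\Sigma$. The infinitesimal characters of the $\sigma_j$ (their cuspidal supports, if $F$ is $p$-adic) converge to that of $\sigma'$ ([BeD], [Ta2]). So the discrete data of the $\sigma_j$ stay bounded. After passing to a subsequence, we have $\sigma_j=\pi_{\lambda^{(j)}}$ in a single family, with $\lambda^{(j)}\to\lambda$. By the bound in (J3), $\pi_\lambda\in\Irr_{<1/2}(G')$. It has the same infinitesimal character as $\sigma'$.

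If $F$ is $p$-adic, $\pi_\lambda$ and $\sigma'$ are both generic, hence isomorphic. If $E=\C$, then $\sigma'$ is induced from characters $z^{a_i}\overline z^{-\overline{a_i}}$ with $2\re a_i\in\Z$. Therefore $\pi_\lambda$ is induced from the characters $z^{a_i}\overline z^{-\overline{a_{\rho(i)}}}$, for a permutation $\rho$ such that $a_i+\overline{a_{\rho(i)}}\in\Z$. It follows that $a_i-a_{\rho(i)}$ is an integer. The bound on the exponents of $\pi_\lambda$ shows that this integer has absolute value less than $1$. So $a_{\rho(i)}=a_i$, and again $\pi_\lambda\simeq\sigma'$.
\end{pf}

\subsection{Proof of Theorem \ref{theoC}}

Let $f_{v_0}$ and $f'_{v_0}$ be the given matching functions. Consider one of the families \eqref{family} on $G'$. Either all its members are transfers from $G$ or none is. By Corollary \ref{Znat}, applied with $\Phi(0)=1$, both sides of the asserted identity are restrictions of holomorphic functions on this family. By Proposition \ref{dense} and the remark after \eqref{plusfamily}, it suffices to treat $\sigma'=\pi'_{v_0}\in\Sigma$.

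Put $\Pi=\JL(\pi')$. We complete the given functions to $f=\otimes_vf_v$ on $G_\D(\A_\F)$ and $f'=\otimes_vf'_v$ on $G_{\D'}(\A_\F)$ as follows.
\begin{itemize}
\item For $v\neq v_0,v_1$, take $f_v=f'_v$ with $J_{\pi'_v}(f'_v)\neq0$. This is possible by \eqref{Jfactor}, since $\pi'$ has a nonzero period.
\item At $v_1$ we have $\pi'_{v_1}=\rho\boxtimes\rho^\vee$ with $\rho$ supercuspidal. The character of $\rho$ does not vanish identically on the elliptic regular set. By \eqref{splitchar}, we can choose $f'_{v_1}$ such that $\widetilde f'_{v_1}$ is supported in that set and $J_{\pi'_{v_1}}(f'_{v_1})\neq0$. We take for $f_{v_1}$ a matching function with elliptic regular support.
\end{itemize}

Integrate the automorphic kernel of $f$ over two copies of $H_\D(\F)\bs H_\D(\A_\F)^1$. The quotients are compact, so both expansions converge absolutely. We obtain
$$\sum_\pi J_\pi(f)=\sum_pc(p)\prod_vO(p,f_v).$$
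On the left, $\pi$ runs over the automorphic representations of $G_\D$ which are trivial on $\R_{>0}$. On the right, $p$ runs over the polynomials of elements of $X_\D(\F)$. By our choice at $v_1$, only separable $p$ for which $K_p$ is a field occur. Outside a large set $S$ we have used the measures giving volume $1$ to maximal compact subgroups. The number $c(p)$ is a volume which depends on $K_p$ and $S$, but not on the algebra.

The same formula holds for $\D'$. The two geometric sides are equal. Indeed the local orbital integrals agree, and if their product is nonzero then $K_p$ embeds in both algebras locally everywhere, hence globally.

This equality persists if $f$ and $f'$ are convolved with the same element of the spherical Hecke algebra outside $S$. The Stone-Weierstrass theorem and strong multiplicity one then separate the representations. We get $J_{\pi'}(f')=J_\pi(f)$ if $G_\D$ has an automorphic representation $\pi$ with $\JL(\pi)=\Pi$, and $J_{\pi'}(f')=0$ otherwise.

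By (J3), such a $\pi$ exists exactly when $\sigma'=\JL(\sigma)$ for some $\sigma$, and then $\pi_{v_0}=\sigma$. Now apply \eqref{Jfactor} and cancel the nonzero factors at the places $v\neq v_0,v_1$. If $\pi$ does not exist, we find that $J_{\sigma'}(f'_{v_0})=0$. If it exists, we find that
$$J_{\sigma'}(f'_{v_0})J_{\pi'_{v_1}}(f'_{v_1})=J_\sigma(f_{v_0})J_{\pi_{v_1}}(f_{v_1}).$$
By the split case of the theorem, $J_{\pi_{v_1}}(f_{v_1})=e(A)J_{\pi'_{v_1}}(f'_{v_1})\neq0$. The result follows. $\blacksquare$

\subsection{A global corollary}

We return to the setting of the introduction. The comparison of cuspidal relative characters in [FH] was carried out under local restrictions. It now holds for arbitrary matching test functions.

\begin{cor}
Suppose that $\Pi=\JL(\pi)$ is cuspidal. If $f=\otimes_vf_v\in C_c^\infty(G(\A))$ and $f'=\otimes_vf'_v\in C_c^\infty(G'(\A))$ match at every place, then $J_\pi(f)=J_\Pi(f')$.
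\end{cor}

\begin{pf}
If $L(s,\Pi,\As)$ has no pole at $s=1$, both sides vanish by Theorem \ref{theoB}. Otherwise, combine \eqref{Jfactor}, Theorem \ref{theoC} and the product formula $\prod_ve(A_v)=1$.
\end{pf}

\appendix

\section{Holomorphy of the normalized open period}

In this appendix $F$ is local and we prove Proposition \ref{holomorphy}.

Suppose first that $E=F\times F$ and $\pi=\sigma_1\boxtimes\sigma_2$. Then $I(\pi)=(\sigma_1\times\sigma_2^\vee)\boxtimes(\sigma_2\times\sigma_1^\vee)$. The two components of $\xi^{-1}P\xi$ are opposite parabolic subgroups of $H_2$ with common Levi factor $L$. Integrating first over the unipotent radical of the second one, we get
$$\ell_\pi(\varphi_1\otimes\varphi_2)=c\,\langle M(\sigma_1,\sigma_2^\vee)\varphi_1,\varphi_2\rangle,$$
where $c$ is an entire function of the parameters. The proposition then follows from Lemma \ref{intertwining}(i).

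From now on $E$ is a field.

\subsection{Discrete series}

We need a slightly more general setting than that of \S\ref{open}, because a Levi subgroup of $G$ need not come from $H$. Let $R$ be a central simple $F$-algebra of even degree. Let $\mathbf P$ be a parabolic subgroup of $\mathbf G=(R\otimes_FE)^\times$ with two blocks of the same size, which is opposite to $\mathbf P^\theta$. Write $\mathbf P\cap\mathbf P^\theta=G_0\times G_0^\theta$, so that $\mathbf P\cap R^\times\simeq G_0$.

Let $\delta$ be a unitary discrete series of $G_0$. On $I(s)=\delta[s/2]\times\delta^*[-s/2]$ we put
$$\ell(s,\varphi)=\int_{(\mathbf P\cap R^\times)\bs R^\times}\langle\varphi(h)\rangle dh.$$
This converges absolutely for $\re s$ large, as does the analogous integral for the trivial representation of $G_0$. It continues meromorphically to $\C$. These facts are in [BlD] if $F$ is $p$-adic, and they follow from the proof below if $F=\R$.

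\begin{lem}\label{rankone}
The family $\gamma(s,\delta,\As,\psi)\ell(s)$ is holomorphic for $|\re s|<1$.
\end{lem}

\begin{pf}
The factor $L(1-s,\delta^\vee,\As)$ is holomorphic for $\re s<1$. So it suffices to show that the poles of $\ell(s)$ with $\re s>-1$ are simple and are poles of $L(s,\delta,\As)$.

Identify $\mathbf P\bs\mathbf G$ with the set of right ideals $V$ of $R\otimes_FE$ of half dimension. Let $Y$ be the closed subset where $V=V^\theta$. If $Y\neq\emptyset$, then $R\simeq M_2(A_0)$, and after conjugation we are in the situation of \S\ref{open} for $A_0$. The $R^\times$-translates of the big cell cover $\mathbf P\bs\mathbf G$. So a partition of unity and \eqref{openzeta} reduce the study of $\ell(s)$ to that of the integrals $Z(s,\Phi,u,u')$ over $A_0^\times$.

If $F=\R$, then $G_0=\C^\times$ and $R$ has degree $2$. When $R$ is the algebra of Hamilton quaternions, we integrate over a compact space and $\ell(s)$ is entire. When $R=M_2(\R)$, the $Z(s,\Phi,u,u')$ are Tate integrals for $\delta|_{\R^\times}$, whose $L$-factor is $L(s,\delta,\As)$. This settles the real case.

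Let $F$ be $p$-adic. We claim that, for $\re s>-1$, the restriction of $\ell(s)$ to sections vanishing on $Y$ is holomorphic. Suppose that it has a pole at $s_0$. Its leading coefficient is a nonzero invariant linear form. It vanishes on sections supported in the open orbit $\{V\cap V^\theta=0\}$, since $\ell(s)$ is entire on those. There are finitely many orbits. So the orbit of some $V$ with $0\neq V\cap V^\theta\neq V$ carries a nonzero invariant form.

Let $\mathbf Q$ be the stabilizer of the flag $V\cap V^\theta\subset V\subset V+V^\theta$, with a $\theta$-stable Levi factor. Let $r$ be the degree of its first block, and $N$ the degree of $R$. For $a\in F^\times$, let $m(a)\in R^\times$ act by $a$ on the first block and by $1$ on the other blocks. At $m(a)$, the modulus character of the stabilizer of $V$ in $R^\times$ and the character $\delta_{\mathbf Q}^{1/2}$ both take the value $|a|_F^{r(N-r)}$. By the geometric lemma ([Of]), the elements $m(a)$ therefore act trivially on a nonzero quotient of the normalized Jacquet module of $\delta[s_0/2]\otimes\delta^*[-s_0/2]$ along $\mathbf Q$.

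But by the description of the Jacquet modules of discrete series ([Ta1]), $m(a)$ acts on this module by a character of absolute value $|a|_F^{r(\re s_0+b)}$, where $b\geqslant1$ is an integer. Hence $\re s_0\leqslant-1$. This proves the claim, and also the lemma when $Y=\emptyset$.

Suppose that $Y\neq\emptyset$. By the claim, $Z(s,\Phi,u,u')$ is holomorphic for $\re s>-1$ whenever $\Phi(0)=0$. For a uniformizer $\varpi$ of $F$ and any $\Phi$, we have
$$\big(1-\omega_\delta(\varpi)|\nu(\varpi)|_F^s\big)Z(s,\Phi,u,u')=Z\big(s,\Phi-\Phi(\varpi^{-1}\cdot),u,u'\big).$$
So a pole $s_0$ with $\re s_0>-1$ is simple and lies on the imaginary axis. Its residue depends on $\Phi$ only through $\Phi(0)$. The residue is therefore invariant under $A_0^\times$ in the variable $u$, and $\delta[s_0/2]$ is $A_0^\times$-distinguished. By [Beu2, Theorem 1], its Jacquet-Langlands transfer is distinguished too. By [Ka] and [AR], this implies that $L(s,\delta,\As)$ has a pole at $s_0$.
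\end{pf}

\subsection{Reduction to discrete series}

We use the factorization of intertwining periods through intertwining operators, which is found in [JLR], [Mat2] and [MOY]. Conjugating by $\xi$, we replace $\theta$ by a semilinear involution of $M_2(B)$ which sends $\diag(a,d)$ to $\diag(d^\theta,a^\theta)$. We still call it $\theta$, and we call its fixed group $H_2$. This changes nothing to the question of holomorphy, and $\ell_\pi$ becomes an integral over $(P\cap H_2)\bs H_2$.

Let $e_1,\dots,e_k$ be the orthogonal idempotents of $B$ which define the parabolic subgroup $Q$ from which $\pi_\lambda$ is induced. Put $\varepsilon_i=\diag(e_i,0)$ and $\varepsilon_{i'}=\varepsilon_i^\theta$. Each total order on these $2k$ labels defines a parabolic subgroup of $G_2$. Consider the two orders
$$Q_1:\ 1<\dots<k<1'<\dots<k',\qquad Q_2:\ 1<1'<2<2'<\dots<k<k'.$$
Let $Q_3\supset Q_2$ be the parabolic subgroup with blocks $\{i,i'\}$. It is $\theta$-stable, and each block is as in the previous paragraph. Let $U_1$, $U_2$, $U_3$ be the unipotent radicals of these three groups.

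The representation $I(\pi_\lambda)$ is induced from the representation $\bigotimes_i(\delta_i[\lambda_i]\otimes\delta_i^*[-\lambda_i])$ of $Q_1$. The pairing on $\pi_\lambda\otimes\pi_\lambda^*$ is an integral over $Q\bs G$, and $Q_1\cap H_2\simeq Q$. So, up to a constant,
$$\ell_{\pi_\lambda}(\varphi)=\int_{(Q_1\cap H_2)\bs H_2}\langle\varphi(h)\rangle dh,$$
where $\langle\cdot\rangle$ is now the product of the pairings on the $\delta_i\otimes\delta_i^*$.

The roots of $U_3$ are $(i,j)$, $(i',j')$, $(i,j')$ and $(i',j)$, for $i<j$. Among them, only the $(i',j)$ are not roots of $U_1$. The involution $\theta$ exchanges $(i',j)$ and $(i,j')$. Hence the natural map
$$(U_1\cap H_2)\bs(U_3\cap H_2)\longrightarrow(U_1\cap U_2)\bs U_2$$
is an isomorphism of varieties, since its image is an open orbit of a unipotent group. It preserves invariant measures up to a constant.

Let $M(\lambda)$ be the standard intertwining operator from $Q_1$ to $Q_2$. We integrate in stages through $Q_3\cap H_2$, whose modulus character is the restriction of $\delta_{Q_3}^{1/2}$. Up to a constant, we obtain
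\begin{equation}\label{factor}
\ell_{\pi_\lambda}(\varphi)=\int_{K_{H_2}}\Big(\bigotimes_{i=1}^k\ell_i(2\lambda_i)\Big)\Big(\delta_{Q_3}^{-1/2}\,(M(\lambda)\varphi)(\,\cdot\,\mathsf k)\Big)d\mathsf k.
\end{equation}
Here $K_{H_2}$ is a maximal compact subgroup of $H_2$, and $\ell_i$ is the period of the previous paragraph for $\delta_i$.

These manipulations are valid when all the $\re\lambda_i$ are large. Indeed the $\delta_i$ are unitary, so the integrand is dominated by the one attached to the spherical vector of the representation induced from the characters $|\nu|_E^{\pm\re\lambda_i}$. For that positive function, \eqref{factor} holds by Tonelli's theorem and its right side is finite. Formula \eqref{factor} also gives the meromorphic continuation.

The operator $M(\lambda)$ is a product, over the pairs $i<j$, of operators induced from $M(\delta_j[\lambda_j],\delta_i^*[-\lambda_i])$. On the other hand, up to a nonzero constant,
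$$\gamma(0,\pi_\lambda,\As,\psi)=\prod_i\gamma(2\lambda_i,\delta_i,\As,\psi)\prod_{i<j}\gamma(\lambda_i+\lambda_j,\delta_j\times\delta_i^\theta,\psi\circ\mathrm{Tr}_{E/F}).$$
On the tube $|\re\lambda_i|<\frac12$, the first product makes $\bigotimes_i\ell_i(2\lambda_i)$ holomorphic, by Lemma \ref{rankone}. The second product makes $M(\lambda)$ holomorphic, by Lemma \ref{intertwining}(i) applied over $E$. Since $K_{H_2}$ is compact, $\ell^\natural_{\pi_\lambda}$ is holomorphic on the tube. $\blacksquare$

\bigskip

\noindent\textbf{Bibliography}

\medskip

{\small\parindent=0pt\parskip=3pt

[AC] J. Arthur, L. Clozel: {\it Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989

[AKMS] H. Atobe, T. Kaletha, A. M\'inguez, S. W. Shin: {\it The local intertwining relation for inner forms of $GL_N$}, arXiv:2611.31683

[AP] A.-M. Aubert, R. Plymen: {\it Plancherel measure for $GL(n,F)$ and $GL(m,D)$: explicit formulas and Bernstein decomposition}, J. Number Theory 112 (2005)

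[AR] U. K. Anandavardhanan, C. S. Rajan: {\it Distinguished representations, base change, and reducibility for unitary groups}, Int. Math. Res. Not. 2005

[Ar] J. Arthur: {\it A theorem on the Schwartz space of a reductive Lie group}, Proc. Nat. Acad. Sci. USA 72 (1975)

[Ba] A. I. Badulescu: {\it Global Jacquet-Langlands correspondence, multiplicity one and classification of automorphic representations}, Invent. Math. 172 (2008)

[BeD] P. Bernat, J. Dixmier: {\it Sur le dual d'un groupe de Lie}, C. R. Acad. Sci. Paris 250 (1960)

[Beu1] R. Beuzart-Plessis: {\it Comparison of local spherical characters and the Ichino-Ikeda conjecture for unitary groups}, arXiv:1602.06538

[Beu2] R. Beuzart-Plessis: {\it On distinguished square-integrable representations for Galois pairs and a conjecture of Prasad}, Invent. Math. 214 (2018)

[Beu3] R. Beuzart-Plessis: {\it Plancherel formula for $GL_n(F)\bs GL_n(E)$ and applications to the Ichino-Ikeda and formal degree conjectures for unitary groups}, Invent. Math. 225 (2021), arXiv:1812.00047

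[BH] C. Bushnell, G. Henniart: {\it Calculs de facteurs epsilon de paires pour $GL_n$ sur un corps local I}, Bull. London Math. Soc. 31 (1999)

[BlD] P. Blanc, P. Delorme: {\it Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier 58 (2008)

[BR] A. I. Badulescu, D. Renard: {\it Unitary dual of $GL(n)$ at archimedean places and global Jacquet-Langlands correspondence}, Compos. Math. 146 (2010)

[DKV] P. Deligne, D. Kazhdan, M.-F. Vign\'eras: {\it Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984

[FH] Y. Flicker, J. Hakim: {\it Quaternionic distinguished representations}, Amer. J. Math. 116 (1994)

[Fl1] Y. Flicker: {\it Twisted tensors and Euler products}, Bull. Soc. Math. France 116 (1988)

[Fl2] Y. Flicker: {\it On distinguished representations}, J. Reine Angew. Math. 418 (1991)

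[Hak] J. Hakim: {\it Character relations for distinguished representations}, Amer. J. Math. 116 (1994)

[Har1] P. Harinck: {\it Correspondance de distributions sph\'eriques entre deux espaces sym\'etriques du type $G_\C/G_\R$}, J. Funct. Anal. 124 (1994)

[Har2] P. Harinck: {\it Fonctions orbitales sur $G_\C/G_\R$. Formule d'inversion des int\'egrales orbitales et formule de Plancherel}, J. Funct. Anal. 153 (1998)

[He] G. Henniart: {\it Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique}, Int. Math. Res. Not. 2010

[HII] K. Hiraga, A. Ichino, T. Ikeda: {\it Formal degrees and adjoint $\gamma$-factors}, J. Amer. Math. Soc. 21 (2008), with a correction in the same volume

[ILM] A. Ichino, E. Lapid, Z. Mao: {\it On the formal degrees of square-integrable representations of odd special orthogonal and metaplectic groups}, Duke Math. J. 166 (2017)

[JLa] H. Jacquet, K. F. Lai: {\it A relative trace formula}, Compositio Math. 54 (1985)

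[JLR] H. Jacquet, E. Lapid, J. Rogawski: {\it Periods of automorphic forms}, J. Amer. Math. Soc. 12 (1999)

[JS] H. Jacquet, J. Shalika: {\it On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981)

[Ka] A. Kable: {\it Asai $L$-functions and Jacquet's conjecture}, Amer. J. Math. 126 (2004)

[Kem] A. Kemarsky: {\it Distinguished representations of $GL_n(\C)$}, Israel J. Math. 207 (2015)

[KS] C. D. Keys, F. Shahidi: {\it Artin $L$-functions and normalization of intertwining operators}, Ann. Sci. \'Ec. Norm. Sup\'er. 21 (1988)

[LR] E. Lapid, J. Rogawski: {\it Periods of Eisenstein series: the Galois case}, Duke Math. J. 120 (2003)

[LRS] W. Luo, Z. Rudnick, P. Sarnak: {\it On the generalized Ramanujan conjecture for $GL(n)$}, Proc. Sympos. Pure Math. 66, 1999

[Mat1] N. Matringe: {\it Distinguished generic representations of $GL(n)$ over $p$-adic fields}, Int. Math. Res. Not. 2011

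[Mat2] N. Matringe: {\it Gamma factors of intertwining periods and distinction for inner forms of $GL(n)$}, J. Funct. Anal. 281 (2021), arXiv:1709.00987

[MOY] N. Matringe, O. Offen, C. Yang: {\it Intertwining periods, $L$-functions and local-global principles for distinction of automorphic representations}, arXiv:2509.00441

[MS] W. M\"uller, B. Speh: {\it Absolute convergence of the spectral side of the Arthur trace formula for $GL_n$}, Geom. Funct. Anal. 14 (2004)

[MW] C. M\oe glin, J.-L. Waldspurger: {\it Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, 1995

[Of] O. Offen: {\it On parabolic induction associated with a $p$-adic symmetric space}, J. Number Theory 170 (2017)

[Sh1] F. Shahidi: {\it On certain $L$-functions}, Amer. J. Math. 103 (1981)

[Sh2] F. Shahidi: {\it A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990)

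[Shk] D. Shankman: {\it Local Langlands correspondence for Asai $L$ and epsilon factors}, preprint, 2018

[SV] Y. Sakellaridis, A. Venkatesh: {\it Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017)

[Ta1] M. Tadi\'c: {\it Induced representations of $GL(n,A)$ for $p$-adic division algebras $A$}, J. Reine Angew. Math. 405 (1990)

[Ta2] M. Tadi\'c: {\it Geometry of dual spaces of reductive groups (non-Archimedean case)}, J. Analyse Math. 51 (1988)

[Wa] J.-L. Waldspurger: {\it La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003)

[We] A. Weil: {\it Adeles and algebraic groups}, Progress in Math. 23, 1982

[Zh] W. Zhang: {\it Automorphic period and the central value of Rankin-Selberg $L$-function}, J. Amer. Math. Soc. 27 (2014)

[Zy] M. Zydor: {\it Periods of automorphic forms over reductive subgroups}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022)

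}

\end{document}
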